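\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{Goblot}{Goblot's vanishing theorem}
\newtheorem*{Cofinality}{Mitchell's cofinality theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dlim}[1]{\mathrm{lim}^{#1}\,}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title{Higher limits of wider systems, by counting}
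\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_\lambda$ be the inverse system of free abelian groups on the regions below the graphs of functions from the cardinal $\lambda$ to $\omega$. Bergfalk and Casarosa deduced from the generalized continuum hypothesis and a sequence of diamond principles that $\dlim{n+1}\A_\lambda$ vanishes exactly when $\lambda<\aleph_n$. We give a short proof which needs no diamonds. For $n>0$ it maps $\dlim{n+1}\A_{\aleph_n}$ onto a derived limit attached to the full binary tree of height $\omega_n$, and the latter is nonzero by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $\lambda$ be a cardinal, and for $f:\lambda\to\omega$ put
$$I(f)=\{(i,j)\in\lambda\times\omega\mid j\leq f(i)\}.$$
The inverse system $\A_\lambda$ is indexed by ${}^\lambda\omega$ under the pointwise order. Its term at $f$ is the free abelian group $\Z^{(I(f))}$ on the set $I(f)$, and its transition maps are the coordinate projections. As a pro-group it is a sum of $\lambda$ towers whose higher derived limits vanish, so its own higher derived limits measure failures of additivity.

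Marde\v{s}i\'{c} and Prasolov \cite{MP88} met $\A_{\aleph_0}$ in their work on strong homology, and showed that $\dlim{1}\A_{\aleph_0}\neq 0$ under the continuum hypothesis. Nonvanishing in higher degrees has since been obtained by recursions in which a guessing principle anticipates the possible trivializations of a cocycle \cite{Be17,VV24,Cas26a,CLH26,Cas26b}; for recent work on related systems see also \cite{BCL26}. Bergfalk and Casarosa carried the guessing method to uncountable $\lambda$. Their main result is as follows, where $S^{i+1}_i$ is the set of ordinals below $\omega_{i+1}$ of cofinality $\omega_i$.

\begin{theorem*}[{\cite[Theorem B]{BC25}}]
Under $\mathsf{GCH}$ together with $\Diamond(S^{i+1}_i)$ for $0<i<\omega$, the equivalence
$$\dlim{n+1}\A_\lambda=0\iff\lambda<\aleph_n$$
holds for every $n<\omega$ and every cardinal $\lambda$.
\end{theorem*}

Their proof filters ${}^{\omega_n}\omega$ along a special Aronszajn tree, develops a theory of ``twistable sets'' on which trivializations can be coded, and then runs nested diamond recursions. The proof given here uses none of these devices, and it yields somewhat more.

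\begin{theoremA}
Let $0<n<\omega$. If $2^{\aleph_{n-1}}=\aleph_n$ and $2^{\aleph_n}=\aleph_{n+1}$, then $\dlim{n+1}\A_{\aleph_n}$ has cardinality $2^{\aleph_{n+1}}$.
\end{theoremA}

\begin{theoremB}
Under $\mathsf{GCH}$ alone, the equivalence
$$\dlim{n+1}\A_\lambda=0\iff\lambda<\aleph_n$$
holds for every $n<\omega$ and every cardinal $\lambda$.
\end{theoremB}

The vanishing half of Theorem B comes, as in \cite{BC25}, from a classical bound.

\begin{Goblot}[\cite{Gob70}]
Let $m<\omega$. An inverse system $\X$ of abelian groups over a directed set of cofinality at most $\aleph_m$ satisfies $\dlim{k}\X=0$ for all $k\geq m+2$.
\end{Goblot}

Our main point is that this bound also drives the nonvanishing half. It makes the top derived limit right exact, so that it suffices to find a nontrivial cocycle in a \emph{quotient} of the system in question. After a shift of degree, $\A_{\aleph_n}$ has a quotient built from the tree ${}^{<\omega_n}2$. There every set of branches determines an explicit cocycle, and there are too many sets of branches for all these cocycles to be trivial.

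The forcing theorem \cite[Theorem A]{BC25} also reduces to cardinal arithmetic.

\begin{corollaryC}
If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then $\dlim{2}\A_{\aleph_0}=0$ and $\dlim{2}\A_{\aleph_1}\neq 0$. Over any model of the continuum hypothesis, this is forced by an $\aleph_2$-closed poset.
\end{corollaryC}

Several ingredients are borrowed. Proposition \ref{prop:chain} is a form of Mitchell's theorem that Goblot's bound is sharp \cite{Mit72} (see also \cite[Theorem 2.5]{VV24} and \cite{LHM26}), and Lemma \ref{lem:MP} is the theorem of \cite{MP88}; we prove both for completeness. Right exactness in the top degree is a standard tool in the theory of cohomological dimension. Extending a nontrivial cocycle by zero and taking its coboundary is the usual way of raising degrees, and is used in \cite{BC25}. Testing a trivialization only on the bounded initial pieces of an index is suggested by the proof of \cite[Theorem A]{BC25}. Our quotient map imitates the presentation of a sequential space as a quotient of a sum of convergent sequences \cite{Fr65}; a different universal property of $\A_\lambda$ is due to Bannister \cite{Ban25}. Finally, the counting is in the spirit of Jones's lemma \cite{Jo37}, and trivializations are counted in degree one in, for example, \cite{Cas26b}.

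Section \ref{sect:prelim} fixes notation and states the general facts which, along with Goblot's theorem, we take as known. Section \ref{sect:quotients} constructs the quotients. Sections \ref{sect:chains} and \ref{sect:trees} treat a single branch and the whole tree, respectively, and Section \ref{sect:thms} deduces the theorems. We close with two questions.

\section{Cocycles and the systems $\K_\lambda$}
\label{sect:prelim}

All inverse systems below are systems of abelian groups over directed partial orders. For such an order $P$, let $P^{(k)}$ be the set of weakly increasing $k$-tuples from $P$, and let $\vec p^{\,i}$ be the result of deleting the entry $p_i$ from $\vec p$. A \emph{$k$-cochain} of a system $\X=(X_p,\pi_{pq})$ over $P$ is a function $c$ on $P^{(k+1)}$ with $c(\vec p)\in X_{p_0}$. Its coboundary is given by
$$\partial c(\vec p)=\pi_{p_0p_1}\big(c(\vec p^{\,0})\big)+\sum_{i=1}^{k+1}(-1)^i c(\vec p^{\,i})\qquad(\vec p\in P^{(k+2)}).$$
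The group $\dlim{k}\X$ is the $k$th cohomology group of this complex \cite[\S 11.5]{Mar00}. In particular, a short exact sequence of systems over $P$ induces a long exact sequence of derived limits. We call a cocycle \emph{trivial} if it is a coboundary.

If $h:Q\to P$ is order-preserving, then $h^*\X$ denotes the system over $Q$ with terms $X_{h(q)}$ and the transition maps of $\X$.

\begin{Cofinality}[\cite{Mit73}; see also {\cite[\S 4]{LHM26}}]
If $h:Q\to P$ is an order-preserving map of directed sets with cofinal image, then $\dlim{k}h^*\X\cong\dlim{k}\X$ for every system $\X$ over $P$ and every $k$.
\end{Cofinality}

Taking $P$ to be a point, we see that constant systems have no higher derived limits. We need three more small observations.

\begin{lemma}
\label{lem:exact}
Let $\X\to\mathbf{Y}$ be a termwise surjective morphism of systems over a directed set of cofinality at most $\aleph_m$. Then $\dlim{m+1}\X\to\dlim{m+1}\mathbf{Y}$ is surjective.
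\end{lemma}

\begin{proof}
The next term in the long exact sequence is $\mathrm{lim}^{m+2}$ of the kernel, which is zero by Goblot's theorem.
\end{proof}

\begin{lemma}
\label{lem:cone}
Let $k\geq 1$, let $0<\delta<\gamma$ be ordinals, and let $e$ be a $k$-cocycle of a system over $\gamma$. Then the restriction of $e$ to $\delta$ is trivial.
\end{lemma}

\begin{proof}
Put $v(\vec\eta)=(-1)^k e(\vec\eta,\delta)$ for $\vec\eta\in\delta^{(k)}$. For $\vec\xi\in\delta^{(k+1)}$, the equation $\partial e(\vec\xi,\delta)=0$ says that $e(\vec\xi)=\partial v(\vec\xi)$.
\end{proof}

\begin{definition}
Let $\mathcal{I}$ be a family of subsets of a set $Y$, directed under inclusion. Then $\K(\mathcal{I})$ is the system over $\mathcal{I}$ whose term at $I$ is the subgroup $\Z^{(Y\setminus I)}$ of $\Z^{(Y)}$ and whose transition maps are the inclusions. When $Y=\lambda\times\omega$ and $\mathcal{I}=\{I(f)\mid f\in{}^\lambda\omega\}$, we call this system $\K_\lambda$ and index it by ${}^\lambda\omega$.
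\end{definition}

\begin{lemma}
\label{lem:shift}
$\dlim{k}\A_\lambda\cong\dlim{k+1}\K_\lambda$ for all $k\geq 1$.
\end{lemma}

\begin{proof}
The coordinate projections give an exact sequence
$$0\to\K_\lambda\to\Z^{(\lambda\times\omega)}\to\A_\lambda\to 0$$
whose middle system is constant.
\end{proof}

\section{Quotients of $\K_\lambda$}
\label{sect:quotients}

For a family $\E$ of subsets of $Y$, let $\E^\perp$ be the ideal of those subsets of $Y$ which meet every member of $\E$ in a finite set.

\begin{proposition}
\label{prop:quotient}
Let $\lambda$ be an infinite cardinal with $2^\lambda\leq\aleph_m$, where $m<\omega$, and let $\E=\{E_i\mid i<\lambda\}$ be a family of countably infinite subsets of a set $Y$. Then $\dlim{m+1}\K(\E^\perp)$ is a quotient of $\dlim{m}\A_\lambda$.
\end{proposition}

\begin{proof}
Choose $\sigma:\lambda\times\omega\to Y$ so that each $\sigma(i,\cdot)$ is a bijection from $\omega$ onto $E_i$. For $f\in{}^\lambda\omega$ put
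$$h(f)=Y\setminus\{\sigma(i,j)\mid i<\lambda,\ j>f(i)\}.$$
The set $h(f)\cap E_i$ has at most $f(i)+1$ elements, so $h$ is an order-preserving map from ${}^\lambda\omega$ to $\E^\perp$. Its image is cofinal: given $J\in\E^\perp$, let $f(i)$ bound the finite set $\{j\mid\sigma(i,j)\in J\}$; then $J\subseteq h(f)$.

By the definition of $h$, the homomorphism $\Z^{(\lambda\times\omega)}\to\Z^{(Y)}$ induced by $\sigma$ maps $\Z^{((\lambda\times\omega)\setminus I(f))}$ onto $\Z^{(Y\setminus h(f))}$. It therefore defines a termwise surjection $\K_\lambda\to h^*\K(\E^\perp)$. Since $|{}^\lambda\omega|\leq\aleph_m$, Lemmas \ref{lem:shift} and \ref{lem:exact} and the cofinality theorem give
\[
\dlim{m}\A_\lambda\cong\dlim{m+1}\K_\lambda\twoheadrightarrow\dlim{m+1}h^*\K(\E^\perp)\cong\dlim{m+1}\K(\E^\perp).\qedhere
\]
\end{proof}

\section{Nontriviality on chains}
\label{sect:chains}

Let $\M_n$ be the system over $\omega_n$ with terms
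$$M_\xi=\Z^{([\xi,\omega_n)\times\omega_n)}$$
and with inclusions as transition maps. The following is a theorem of $\mathsf{ZFC}$.

\begin{proposition}[Mitchell]
\label{prop:chain}
$\dlim{n+1}\M_n\neq 0$ for every $n<\omega$.
\end{proposition}

\begin{proof}
We first show by induction on $n$ that \emph{some} system over $\omega_n$ has a nontrivial $(n+1)$-cocycle.

For $n=0$, take the groups $\Z^{([j,\omega))}$ with their inclusions, and let $c(j,k)$ be the characteristic function of $[j,k)$. This is a cocycle. If $c=\partial w$, then $w(0)=w(k)-c(0,k)$ equals $-1$ throughout $[0,k)$ for every $k$, although $w(0)$ has finite support.

Assume the assertion for $n$, and let $S=S^{n+1}_n$. Each $\delta\in S$ admits an order-preserving map onto $\omega_n$, so by the cofinality theorem there is a system $\X^\delta$ over $\delta$ with a nontrivial $(n+1)$-cocycle $c_\delta$. Extend $\X^\delta$ to $\omega_{n+1}$ by zero groups, and extend $c_\delta$ by zero to a cochain $u_\delta$ of the extended system. Let $\X$ be the subsystem of $\prod_{\delta\in S}\X^\delta$ consisting of the elements whose support is a bounded subset of $S$. Since $\partial u_\delta(\vec\xi)=0$ whenever $\delta>\max\vec\xi$, the family $z=(\partial u_\delta)_{\delta\in S}$ is an $(n+2)$-cocycle of $\X$.

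Suppose that $z=\partial w$ for a cochain $w=(w_\delta)_{\delta\in S}$ of $\X$. For club many $\delta<\omega_{n+1}$, the support of $w(\vec\xi)$ lies below $\delta$ for all $\vec\xi\in\delta^{(n+2)}$. Take such a $\delta$ in the stationary set $S$. Then $u_\delta-w_\delta$ is a cocycle over $\omega_{n+1}$ whose restriction to $\delta$ is $c_\delta$, contrary to Lemma \ref{lem:cone}. The induction is complete.

Now let $c$ be a nontrivial $(n+1)$-cocycle of a system $\X=(X_\xi,\pi_{\xi\zeta})$ over $\omega_n$. It remains nontrivial in the subsystem generated by its values, so we may assume that each $X_\zeta$ has size at most $\aleph_n$, say $X_\zeta=\{x_{\zeta\eta}\mid\eta<\omega_n\}$. Sending the generator $(\zeta,\eta)$ of $M_\xi$ to $\pi_{\xi\zeta}(x_{\zeta\eta})$ defines a termwise surjection $\M_n\to\X$, and Lemma \ref{lem:exact} finishes the proof.
\end{proof}

\section{Nontriviality on trees}
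\label{sect:trees}

In this section $\lambda=\omega_n$ with $0<n<\omega$. Let $T={}^{<\lambda}2$, ordered by extension; by a \emph{branch} we mean an element of ${}^\lambda 2$. Put $Y=T\times\lambda$, and write $\mathrm{pr}(J)$ for the projection of a set $J\subseteq Y$ to $T$. We consider the ideal
$$\J=\{J\subseteq Y\mid \mathrm{pr}(J)\text{ contains no infinite antichain}\}.$$

\begin{proposition}
\label{prop:tree}
If $2^{<\lambda}=\lambda$, then $\dlim{n+2}\K(\J)$ has at least $2^{2^\lambda}$ elements.
\end{proposition}

\begin{proof}
For a branch $b$ and $J\in\J$, let
$$\ell_b(J)=\sup\{\xi+1\mid b\res\xi\in\mathrm{pr}(J)\}\leq\lambda.$$
Each $\ell_b:\J\to\lambda+1$ is order-preserving. Moreover,
\begin{equation}
\label{eq:finite}
\text{for each $J\in\J$, only finitely many branches $b$ have $\ell_b(J)=\lambda$.}
\end{equation}
Indeed, suppose that $b_0,b_1,\dots$ are distinct such branches. As $\lambda$ has uncountable cofinality, their restrictions to some $\xi<\lambda$ are distinct. Choosing on each $b_j$ a node of $\mathrm{pr}(J)$ of length at least $\xi$ gives an infinite antichain.

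\smallskip
\emph{The cocycles.} By Proposition \ref{prop:chain}, fix a nontrivial $(n+1)$-cocycle $c$ of $\M_n$. Extend $\M_n$ to a system $\overline{\M}_n$ over $\lambda+1$ by setting $M_\lambda=0$, and extend $c$ by zero to a cochain $\bar c$ of $\overline{\M}_n$. For a branch $b$, let $\iota_b:\Z^{(\lambda\times\lambda)}\to\Z^{(Y)}$ send the generator $(\xi,\eta)$ to $(b\res\xi,\eta)$. It maps $M_{\ell_b(J)}$ into $\Z^{(Y\setminus J)}$, so
$$u_b(J_0,\dots,J_{n+1})=\iota_b\big(\bar c(\ell_b(J_0),\dots,\ell_b(J_{n+1}))\big)$$
defines an $(n+1)$-cochain of $\K(\J)$. Because $c$ is a cocycle,
\begin{equation}
\label{eq:zero}
\partial u_b(J_0,\dots,J_{n+2})=0\quad\text{whenever }\ell_b(J_{n+2})<\lambda.
\end{equation}
By (\ref{eq:finite}) and (\ref{eq:zero}), for any set $B$ of branches the sum
$$z_B=\sum_{b\in B}\partial u_b$$
has only finitely many nonzero terms at each tuple. Hence $z_B$ is an $(n+2)$-cocycle of $\K(\J)$.

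\smallskip
\emph{The count.} There are $2^{2^\lambda}$ sets $B$, so it suffices to show that each cohomology class contains $z_B$ for at most $2^\lambda$ of them. Suppose instead that, for a fixed cocycle $z$, we can write $z_B=z+\partial w_B$ for more than $2^\lambda$ sets $B$. For $t\in{}^{\leq\lambda}2$ let
$$C_t=\{t\res\xi\mid\xi<\mathrm{dom}(t)\}\times\lambda\in\J.$$
Since $|T|=|\Z^{(Y)}|=\lambda$, there are at most $2^\lambda$ possible restrictions of $w_B$ to tuples from $\{C_t\mid t\in T\}$. Hence for some $B\neq B'$ the cochain $w=w_B-w_{B'}$ vanishes on all these tuples. It satisfies $\partial w=z_B-z_{B'}$, and by symmetry we may fix $b\in B\setminus B'$.

Consider the chain $\langle C_{b\res\xi}\mid\xi\leq\lambda\rangle$, whose top element is $C_b$. Every branch $b'\neq b$ has $\ell_{b'}(C_b)<\lambda$, so by (\ref{eq:zero}) we have $\partial w=\partial u_b$ on tuples from this chain. Let $\rho:\Z^{(Y)}\to\Z^{(\lambda\times\lambda)}$ be the left inverse of $\iota_b$ which kills the generators outside $C_b$. It maps $\Z^{(Y\setminus C_{b\res\xi})}$ into $M_\xi$ for each $\xi\leq\lambda$. Therefore
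$$e(\xi_0,\dots,\xi_{n+1})=\rho\big((u_b-w)(C_{b\res\xi_0},\dots,C_{b\res\xi_{n+1}})\big)$$
is a cocycle of $\overline{\M}_n$. When $\xi_{n+1}<\lambda$ the contribution of $w$ is zero, and since $\ell_b(C_{b\res\xi})=\xi$, that of $u_b$ is $c(\vec\xi)$. Thus the restriction of $e$ to $\lambda$ is $c$, contrary to Lemma \ref{lem:cone}.
\end{proof}

\section{Theorems A and B}
\label{sect:thms}

\begin{proof}[Proof of Theorem A]
Let $\lambda=\aleph_n$, and let $T$, $Y$ and $\J$ be as in Section \ref{sect:trees}. From $2^{\aleph_{n-1}}=\lambda$ we get $2^{<\lambda}=\lambda^{\aleph_0}=\lambda$. Let $\E$ consist of the sets $\{(t_j,\eta_j)\mid j<\omega\}\subseteq Y$ in which the nodes $t_j$ are pairwise incomparable. Then $|\E|=\lambda$ and $\E^\perp=\J$. As $2^\lambda=\aleph_{n+1}$, Proposition \ref{prop:quotient} with $m=n+1$ gives a surjection
$$\dlim{n+1}\A_\lambda\twoheadrightarrow\dlim{n+2}\K(\J).$$
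By Proposition \ref{prop:tree}, $\dlim{n+1}\A_\lambda$ has at least $2^{\aleph_{n+1}}$ elements. It has no more, since $\A_\lambda$ has only $\lambda^{\aleph_{n+1}}=2^{\aleph_{n+1}}$ cochains.
\end{proof}

Theorem B also includes the classical case $n=0$, whose usual proof we recall. An asterisk on a relation means that it holds with finitely many exceptions.

\begin{lemma}[\cite{MP88}]
\label{lem:MP}
If $2^{\aleph_0}=\aleph_1$, then $\dlim{1}\A_{\aleph_0}\neq 0$.
\end{lemma}

\begin{proof}
Let $\langle f_\alpha\mid\alpha<\omega_1\rangle$ be $<^*$-increasing and $\leq^*$-cofinal in ${}^\omega\omega$, and let $\langle\psi_\alpha\mid\alpha<\omega_1\rangle$ list all functions $\omega\times\omega\to\Z$. We choose $\varphi_\alpha:\omega\times\omega\to\Z$ recursively so that $\varphi_\alpha=^*\varphi_\beta$ on $I(f_\beta)$ for all $\beta<\alpha$. At stage $\alpha$, list the ordinals below $\alpha$ in type at most $\omega$. Let $\varphi_\alpha(x)=\varphi_\beta(x)$ for the first $\beta$ in the list with $x\in I(f_\beta)$, and let $\varphi_\alpha(x)=0$ if there is none. This meets the requirement, since each $\beta$ has finitely many predecessors in the list. Then redefine $\varphi_\alpha$ to equal $\psi_\alpha+1$ on the graph of $f_\alpha$. The requirement persists, as this graph meets $I(f_\beta)$ in a finite set for each $\beta<\alpha$.

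For $f\in{}^\omega\omega$ let $\theta_f=\varphi_\alpha\res I(f)$, where $\alpha$ is least with $f\leq^*f_\alpha$. For $f\leq g$ the function $z(f,g)=\theta_g\res I(f)-\theta_f$ has finite support, so $z$ is a $1$-cocycle of $\A_{\aleph_0}$. If $z=\partial w$, then the functions $\theta_f-w(f)$ are all restrictions of a single function, say $\psi_\alpha$. But then $\psi_\alpha=^*\varphi_\alpha$ on $I(f_\alpha)$, whereas they differ at every point of the graph of $f_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\lambda<\aleph_n$, then $|{}^\lambda\omega|\leq\aleph_n$ by $\mathsf{GCH}$. Lemma \ref{lem:shift} and Goblot's theorem give $\dlim{n+1}\A_\lambda\cong\dlim{n+2}\K_\lambda=0$.

Let $\lambda\geq\aleph_n$, and let $r:{}^\lambda\omega\to{}^{\omega_n}\omega$ be the restriction map, an order-preserving surjection. Splitting each $I(f)$ into $I(f\res\omega_n)$ and its complement exhibits $r^*\A_{\aleph_n}$ as a direct summand of $\A_\lambda$. By the cofinality theorem, $\dlim{n+1}\A_{\aleph_n}$ is a direct summand of $\dlim{n+1}\A_\lambda$. It is nonzero by Lemma \ref{lem:MP} if $n=0$, and by Theorem A if $n>0$.
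\end{proof}

\begin{proof}[Proof of Corollary C]
Since $|{}^\omega\omega|=\aleph_1$, Lemma \ref{lem:shift} and Goblot's theorem give $\dlim{2}\A_{\aleph_0}=0$, while Theorem A gives $\dlim{2}\A_{\aleph_1}\neq 0$. The poset of partial functions from $\omega_2$ to $\mathcal{P}(\omega_1)$ of size at most $\aleph_1$ is $\aleph_2$-closed. It therefore adds no subsets of $\omega_1$, so it preserves the continuum hypothesis and forces $2^{\aleph_1}=\aleph_2$.
\end{proof}

\section{Conclusion}
\label{sect:conclusion}

The two hypotheses of Theorem A have separate jobs. The equation $2^{\aleph_{n-1}}=\aleph_n$ bounds the number of nodes and of countable antichains in the tree, and a different quotient might not need it.

\begin{question}
For $n>0$, does $2^{\aleph_n}=\aleph_{n+1}$ by itself imply that $\dlim{n+1}\A_{\aleph_n}\neq 0$?
\end{question}

In the proof of nonvanishing, the equation $2^{\aleph_n}=\aleph_{n+1}$ serves only to make the homomorphism
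$$\dlim{m}\A_\lambda\to\dlim{m+1}\K(\E^\perp)$$
of Proposition \ref{prop:quotient} surjective. The homomorphism itself exists for every $m\geq 1$, whatever the value of $2^\lambda$.

\begin{question}
Does $\mathsf{ZFC}$ prove that this homomorphism is nonzero for some $\lambda$, $\E$ and $m\geq 1$?
\end{question}

A positive answer would show that the higher derived limits of the systems $\A_\lambda$ cannot all vanish at once. That would settle the first question in the conclusion of \cite{BC25}, which the present argument leaves open.

\end{document}
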